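\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hs}{\widetilde{\mathcal H}_s}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}

\title{Rankin--Cohen brackets and a twisted Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Rankin--Cohen brackets of
Connes and Moscovici form a universal deformation formula for projective
actions of the Hopf algebra $\cH_1$. Given an algebra $\cA$ with such an
action, we twist the Moyal product on $\cA[[u,v,\hbar]]$ by the exponential
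of two commuting derivations. The solutions of two linear equations form a
subalgebra, and evaluation at the origin identifies this subalgebra with
$\cA[[\hbar]]$ under the Rankin--Cohen product. The proof needs no modular
forms, groupoids or full injectivity argument.
\end{abstract}

\section{Introduction}

The Hopf algebra $\cH_1$ of Connes and Moscovici describes the transverse
symmetry of codimension one foliations. It also acts on modular Hecke
algebras, and there its Schwarzian element acts as an inner derivation.
Actions of this kind are called projective. Connes and Moscovici \cite{CM}
defined Rankin--Cohen brackets $RC_n$ for every projective action and showed
that $\sum_n\hbar^nRC_n$ is an associative product. A geometric proof of
this universal deformation formula is the main result of Bieliavsky, Tang
and Yao \cite{BTY}. The purpose of this paper is to prove it directly.

The associativity question goes back to work of Eholzer and Zagier on
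modular forms \cite{Z}. Cohen, Manin and Zagier \cite{CMZ} approached it
through pseudodifferential operators, and Ovsienko \cite{O} related the
classical brackets to the Moyal product. For general projective actions we
know of two proofs, both surveyed in \cite{RTY}, and each has two stages.
The first stage treats a special family of crossed products. In \cite{CM}
these come from modular forms, and associativity is imported from
\cite{CMZ}. In \cite{BTY} they come from pseudogroups preserving a
symplectic connection, and associativity comes from Fedosov quantization
of groupoid algebras. The second stage, called full injectivity, shows that
the family is large enough to detect every identity in the tensor powers of
an extension of $\cH_1$. Tang and Yao \cite{TY} later found a deformation
formula that does not require projectivity. It is a different formula, and
its proof also has these two stages.

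Our argument stays with the given algebra $\cA$ and needs neither stage. We
twist the Moyal product on $\cA[[u,v,\hbar]]$ by $\exp(\delta_1\ot N)$,
where $N=-\frac12u\partial_v$. The twisted product is associative because
$\delta_1$ and $N$ are commuting derivations. Conjugating by the twist
produces exactly the Schwarzian $\delta_2-\frac12\delta_1^2$
(Lemma~\ref{lem:gauge}), and we use this identity twice. The first use shows
that the flat sections form a subalgebra. The second turns the recursion in
the right argument of $RC_n$ into the recursion in the left argument. The
cocycle identity for $RC$ then follows by applying the theorem to a tensor
algebra.

Several ingredients are borrowed. Transporting a product from flat sections
of a Weyl algebra is Fedosov's idea \cite{F}; see \cite{ESW} for a version
for Lie algebra actions. That flat sections obey the Connes--Moscovici
recursion was observed for functions on the half-plane in
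\cite[Section~5.1]{BTY}, and Proposition~\ref{prop:flat} is an algebraic
form of that calculation. Twisting by commuting derivations is due to
Gerstenhaber \cite{G}. Lemma~\ref{lem:gauge} is a version of the
$\mathfrak{sl}_2$ gauge computation behind the Miura transformation
\cite{DS}, and is related to the perturbation formula
\cite[Proposition~5]{CM}. What appears to be new is the twisted product and
its Leibniz rule, Proposition~\ref{prop:leibniz}. No theorem from these
papers is assumed below. As in \cite{BTY}, we treat the product
$\sum_n\hbar^nRC_n$ itself, and not the family of rescaled brackets also
considered in \cite{CM}.

\section{Prerequisites}

This section fixes the notation. Algebras are associative algebras over
$\C$, not necessarily commutative or unital.

\subsection{The Hopf algebra and its projective actions}

The algebra $\cH_1$ has generators $X,Y,\delta_n$ $(n\geq1)$ and relations
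\[
[Y,X]=X,\qquad [Y,\delta_n]=n\delta_n,\qquad
[X,\delta_n]=\delta_{n+1},\qquad [\delta_m,\delta_n]=0 .
\]
We write $\delta=\delta_1$. The elements $Y$ and $\delta$ are primitive,
$\Delta X=X\ot1+1\ot X+\delta\ot Y$, and the antipode satisfies
$S(X)=-X+\delta Y$. Thus, when $\cH_1$ acts on an algebra $\cA$, the
operators $Y$ and $\delta$ are derivations and
\begin{equation}\label{eq:X}
X(ab)=X(a)\,b+a\,X(b)+\delta(a)\,Y(b).
\end{equation}
The Schwarzian $\delta_2'=\delta_2-\frac12\delta^2$ is also primitive.

\begin{dfn}[\cite{CM}]\label{dfn:proj}
An action of $\cH_1$ on $\cA$ is \emph{projective}, with quadratic
differential $\Omega\in\cA$, if
\[
\delta_2'(a)=\Omega a-a\Omega\quad(a\in\cA),\qquad
\delta_k(\Omega)=0\quad(k\geq1),\qquad Y(\Omega)=2\Omega .
\]
\end{dfn}

The weight condition $Y(\Omega)=2\Omega$ is not displayed in the definitions
of \cite{CM,BTY}, but it is part of the setting of both papers: there
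$\Omega$ is the image of a generator $Z_0$ with $Y(Z_0)=2Z_0$. The theorem
is false without it (Remark~\ref{rmk:weight}).

Fix a projective action, and write $\Omega$ and $\Omega^{o}$ for left and
right multiplication by $\Omega$. Then
\begin{equation}\label{eq:proj}
\delta_2-\tfrac12\delta^2=\Omega-\Omega^o,\qquad
[\delta,\Omega]=[\delta,\Omega^o]=0,\qquad
[Y,\Omega]=2\Omega,\qquad [Y,\Omega^o]=2\Omega^o .
\end{equation}
We use projectivity only through \eqref{eq:proj}. So $\Omega$ may also be a
multiplier of $\cA$, as happens for groupoid algebras.

\subsection{The Rankin--Cohen product}\label{sec:RC}

Let $V,\Theta$ be operators on $\cA$ with $[Y,V]=V$ and
$[Y,\Theta]=2\Theta$. Define $C_k=C_k(V,\Theta)$ by
\begin{equation}\label{eq:rec}
C_0=1,\qquad C_1=V,\qquad
C_{k+1}=VC_k-k\,\Theta\Bigl(Y-\frac{k-1}2\Bigr)C_{k-1}.
\end{equation}
By induction, $[Y,C_k]=kC_k$ and $C_k(-V,\Theta)=(-1)^kC_k(V,\Theta)$. Put
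\[
A_k=C_k(S(X),\Omega^o),\qquad B_k=C_k(X,\Omega),\qquad
(t)_l=t(t+1)\cdots(t+l-1).
\]
The Rankin--Cohen product of \cite{CM,BTY} is the $\C[[\hbar]]$-bilinear
product on $\cA[[\hbar]]$ given by
\begin{equation}\label{eq:star}
a\star b=\sum_{n\geq0}\hbar^nRC_n(a,b)
=\sum_{k,l\geq0}\frac{\hbar^{k+l}}{k!\,l!}\,
\bigl(A_k(2Y+k)_l\,a\bigr)\bigl(B_l(2Y+l)_k\,b\bigr).
\end{equation}

\subsection{The Weyl algebra}\label{sec:weyl}

Let $m$ be an associative product, and let $T=\sum_ip_i\ot q_i$ be a finite
sum in which all the $p_i,q_i$ are mutually commuting derivations of $m$.
Then $m\,e^T$ is associative, provided the series converge. Indeed, by the
Leibniz rule both triple products equal
$m(m\ot1)\exp(T_{12}+T_{13}+T_{23})$.

Let $W=\cA[[u,v,\hbar]]$, and let $\sigma:W\to\cA[[\hbar]]$ be evaluation at
$u=v=0$. Tensor products of copies of $W$ are taken over $\C[[\hbar]]$ and
completed in the formal variables. Applying the preceding observation to the
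ordinary product $m$ of $W$ gives the associative Moyal product
\[
f\circ g=m\exp\bigl(\hbar(\partial_u\ot\partial_v-\partial_v\ot\partial_u)\bigr)(f\ot g).
\]
Operators on $\cA$ act on $W$ coefficientwise. They commute with
$u,v,\partial_u,\partial_v$. Hence $Y$ and $\delta$ are derivations of
$\circ$, and \eqref{eq:X} holds for $\circ$. Set $w=1+v$ and
\[
E=w\,\partial_u,\qquad H=\tfrac12(u\,\partial_u-w\,\partial_v),\qquad
N=-\tfrac12u\,\partial_v .
\]
These vector fields are affine and divergence free. They therefore preserve
$\partial_u\ot\partial_v-\partial_v\ot\partial_u$ and are derivations of
$\circ$. They satisfy
\begin{equation}\label{eq:sl2}
[E,N]=H,\qquad [H,N]=N,\qquad \sigma N=0 .
\end{equation}

\section{Projective structures and flat sections}

\subsection{The twisted product}

Since $\delta$ and $N$ are commuting derivations of $\circ$, the product
\begin{equation}\label{eq:bullet}
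f\bullet g=\sum_{j\geq0}\frac1{j!}\,\delta^jf\circ N^jg
\end{equation}
on $W$ is associative. There is no convergence problem, because
$N^jg\in u^jW$, so that only the terms with $j\leq r+n$ contribute to the
coefficient of $u^r\hbar^n$. For the same reason $e^{\pm\delta N}$ and
$e^{\pm\delta\ot N}$ are well defined. Consider the operators
\[
D_Y=Y-H,\qquad D_X=X-E-\Omega N .
\]

\begin{lem}\label{lem:gauge}
The operator $\delta N$ commutes with $Y-H$, and
\begin{equation}\label{eq:gauge}
e^{-\delta N}\,(X-E-\Omega N)\,e^{\delta N}=X-\delta H-E-\Omega^oN .
\end{equation}
Both statements also hold on $W\ot W$, if $X,Y,\delta,\Omega,\Omega^o$ act
on the first factor and $E,H,N$ act on the second.
\end{lem}

\begin{proof}
In both settings the first group of operators commutes with the second. Put
$T=\delta N$. Then $[Y,T]=T=[H,T]$, and
\[
[X,T]=\delta_2N,\qquad [E,T]=\delta H,\qquad [\delta H,T]=\delta^2N,
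\]
while $\delta_2N$, $\delta^2N$ and $\Omega N$ commute with $T$. By the
expansion $e^{-T}Ke^T=K+[K,T]+\frac12[[K,T],T]+\cdots$, the left side of
\eqref{eq:gauge} equals
\[
X-\delta H-E+\bigl(\delta_2-\tfrac12\delta^2-\Omega\bigr)N .
\]
The last bracket is $-\Omega^o$ by \eqref{eq:proj}.
\end{proof}

\begin{prop}\label{prop:leibniz}
For all $f,g\in W$,
\begin{align*}
D_Y(f\bullet g)&=D_Yf\bullet g+f\bullet D_Yg,\\
D_X(f\bullet g)&=D_Xf\bullet g+f\bullet D_Xg+\delta f\bullet D_Yg .
\end{align*}
In particular, $W_D=\ker D_X\cap\ker D_Y$ is a subalgebra of $(W,\bullet)$.
\end{prop}

\begin{proof}
Let $m_\circ$ and $m_\bullet=m_\circ\,e^{\delta\ot N}$ denote the two
products. The operator $D_Y$ is a derivation of $\circ$, and
$D_Y\ot1+1\ot D_Y$ commutes with $\delta\ot N$. This gives the first formula.

The Leibniz rules for $\circ$ give $D_X\,m_\circ=m_\circ(K+L)$, where
\[
K=X\ot1-1\ot E-\Omega\ot N,\qquad
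L=1\ot X+\delta\ot Y-(E+\Omega N)\ot1 .
\]
Each term of $L$ commutes with $\delta\ot N$, and Lemma~\ref{lem:gauge}
applies to $K$. Hence
\begin{align*}
D_X\,m_\bullet
&=m_\bullet\bigl(X\ot1-\delta\ot H-1\ot E-\Omega^o\ot N+L\bigr)\\
&=m_\bullet\bigl(D_X\ot1+1\ot(X-E)-\Omega^o\ot N+\delta\ot D_Y\bigr).
\end{align*}
Finally $(f\Omega)\bullet g=f\bullet(\Omega g)$, because $\delta$ commutes
with $\Omega^o$. So $\Omega^o\ot N$ may be replaced by $1\ot\Omega N$, which
gives the second formula.
\end{proof}

\subsection{Flat sections}

We call the elements of $W_D$ flat sections. The next proposition computes
them. It allows a general pair $(V,\Theta)$, since we shall need two choices.

\begin{prop}\label{prop:flat}
Let $V,\Theta$ be as in Section~\ref{sec:RC}, and let $a\in\cA[[\hbar]]$.
The system
\[
D_Yf=0,\qquad (V-E-\Theta N)f=0,\qquad \sigma(f)=a
\]
has exactly one solution $f\in W$, namely
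\begin{equation}\label{eq:flat}
f=\sum_{k,l\geq0}\frac{u^k(-v)^l}{k!\,l!}\;C_k(V,\Theta)\,(2Y+k)_l\,a .
\end{equation}
\end{prop}

\begin{proof}
Powers of $w$ are defined by the binomial series
$w^{-t}=\sum_l(-v)^l(t)_l/l!$, in which $t$ may be a polynomial in $Y$. For
$c\in\cA[[\hbar]]$ put $e_k(c)=u^kw^{k-2Y}c$.

Write $f=\sum_ku^kf_k(v)/k!$. The equation $D_Yf=0$ says that
$w\,\partial_vf_k=(k-2Y)f_k$ for all $k$. Its solutions are therefore the
series $f=\sum_ke_k(c_k)/k!$, with arbitrary $c_k=f_k(0)$.

The commutation relations with $Y$ give $Vw^{-2Y}=w^{2-2Y}V$ and
$\Theta w^{-2Y}=w^{4-2Y}\Theta$. Consequently
\[
Ve_k(c)=w^2e_k(Vc),\qquad Ee_k(c)=k\,w^2e_{k-1}(c),\qquad
\Theta Ne_k(c)=w^2e_{k+1}\bigl(\Theta(Y-\tfrac k2)c\bigr).
\]
Thus, with $c_{-1}=0$,
\[
(V-E-\Theta N)f=w^2\sum_{k\geq0}\frac1{k!}\,
e_k\Bigl(Vc_k-c_{k+1}-k\,\Theta\bigl(Y-\tfrac{k-1}2\bigr)c_{k-1}\Bigr).
\]
This vanishes exactly when every argument of $e_k$ does, as one sees by
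setting $v=0$. Since $c_0=\sigma(f)=a$, the recursion \eqref{eq:rec} shows
that this means $c_k=C_ka$ for all $k$. Finally, $[Y,C_k]=kC_k$ gives
$e_k(C_ka)=u^kC_kw^{-(2Y+k)}a$, and expanding the power of $w$ gives
\eqref{eq:flat}.
\end{proof}

\section{The universal deformation formula}

\subsection{Associativity}

\begin{thm}\label{thm:main}
For every projective action of $\cH_1$ on an algebra $\cA$, the map $\sigma$
is an isomorphism from $(W_D,\bullet)$ onto $(\cA[[\hbar]],\star)$. In
particular, the Rankin--Cohen product \eqref{eq:star} is associative. If
$\cA$ has a unit, it is also a unit for $\star$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:flat} for the pair $(X,\Omega)$, the map
$\sigma:W_D\to\cA[[\hbar]]$ is bijective. By
Proposition~\ref{prop:leibniz}, $W_D$ is an associative algebra. It remains
to show that $\sigma(f\bullet g)=a\star b$ whenever $f,g\in W_D$ have
$\sigma(f)=a$ and $\sigma(g)=b$.

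Since $N$ is a derivation of $\circ$ and $\sigma N=0$, we have
$\sigma(p\circ Nq)=-\sigma(Np\circ q)$ for all $p,q\in W$. Applying this
repeatedly in \eqref{eq:bullet} gives
\[
\sigma(f\bullet g)=\sigma(\tilde f\circ g),\qquad
\text{where }\tilde f=e^{-\delta N}f .
\]
Clearly $\sigma(\tilde f)=a$. Lemma~\ref{lem:gauge} gives
$Y\tilde f=H\tilde f$, and hence also
\[
0=(X-\delta H-E-\Omega^oN)\tilde f=(-S(X)-E-\Omega^oN)\tilde f .
\]
So $\tilde f$ is given by \eqref{eq:flat} for the pair $(-S(X),\Omega^o)$,
and $g$ is given by \eqref{eq:flat} for the pair $(X,\Omega)$. That is,
\[
\sigma(\partial_u^k\partial_v^l\tilde f)=(-1)^{k+l}A_k(2Y+k)_l\,a,\qquad
\sigma(\partial_u^l\partial_v^kg)=(-1)^kB_l(2Y+l)_k\,b .
\]
The definition of the Moyal product now yields
\[
\sigma(\tilde f\circ g)=\sum_{k,l\geq0}\frac{(-1)^l\hbar^{k+l}}{k!\,l!}\,
\sigma(\partial_u^k\partial_v^l\tilde f)\,
\sigma(\partial_u^l\partial_v^kg)=a\star b .
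\]
If $\cA$ is unital, the constant $1$ is flat and is a unit for $\bullet$.
\end{proof}

\subsection{The cocycle identity}

In \cite{CM,BTY} the formula is also viewed as a tensor over an extension of
$\cH_1$. That form of the result is a special case of
Theorem~\ref{thm:main}, as we now explain.

We recall the definitions from \cite[Section~3]{CM}. Let $\cH_1$ act on
$P=\C[Z_0,Z_1,\dots]$ by $X(Z_j)=Z_{j+1}$, $Y(Z_j)=(j+2)Z_j$ and
$\delta_k=0$. The algebra $\Hs$ is generated by $\cH_1$ and two commuting
copies $\alpha(P),\beta(P)$ of $P$, subject to
\begin{equation}\label{eq:Hs}
h\,\alpha(p)\beta(q)=\sum\alpha(h_{(1)}p)\,\beta(h_{(3)}q)\,h_{(2)},
\qquad \delta_2'=\alpha(Z_0)-\beta(Z_0).
\end{equation}
It is a $P$-bimodule by $p\cdot x\cdot q=\alpha(p)\beta(q)x$. Its coproduct
and counit are
\[
\Delta(\alpha(p)\beta(q)h)=\sum\alpha(p)h_{(1)}\ot_P\beta(q)h_{(2)},\qquad
\epsilon(\alpha(p)\beta(q)h)=pq\,\epsilon(h).
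\]
With $\Omega=\alpha(Z_0)$ and $\Omega^o=\beta(Z_0)$, formula
\eqref{eq:star} defines an element $RC\in(\Hs\ot_P\Hs)[[\hbar]]$.

\begin{cor}
In $(\Hs\ot_P\Hs\ot_P\Hs)[[\hbar]]$ we have
\[
(\Delta\ot1)(RC)\cdot(RC\ot1)=(1\ot\Delta)(RC)\cdot(1\ot RC).
\]
Moreover, $(\epsilon\ot1)(RC)=(1\ot\epsilon)(RC)=1$.
\end{cor}

\begin{proof}
Consider the tensor algebra
$\cT=P\oplus\Hs\oplus(\Hs\ot_P\Hs)\oplus\cdots$. Let $\cH_1$ act on $P$ as
above, on $\Hs$ by left multiplication, and on higher tensors through the
coproduct. The first relation in \eqref{eq:Hs} makes this a well-defined
action on the algebra $\cT$. The derivation $\delta_2'-[Z_0,\cdot\,]$
vanishes on $P$, and it vanishes on $\Hs$ by the second relation. So it
vanishes on $\cT$, and the action is projective with $\Omega=Z_0$.

Let $e\in\cT$ be the unit of $\Hs$, placed in degree one. An element
$x=\alpha(p)\beta(q)h$ acts on $\cT$ by $t\mapsto p\,h(t)\,q$. It sends the
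unit of $\cT$ to $\epsilon(x)$, sends $e$ to $x$, and acts in degree two by
$\Delta(x)$. Hence $e\star e=RC$, and the asserted identities are
$(e\star e)\star e=e\star(e\star e)$ and $1\star e=e\star1=e$.
\end{proof}

\begin{rmk}\label{rmk:weight}
The condition $Y(\Omega)=2\Omega$ cannot be dropped. Take $\cA=\C[x]$,
$Y=x\,d/dx$, $X=\delta_k=0$ and $\Omega=1$. The other conditions of
Definition~\ref{dfn:proj} hold. Here $A_k=B_k$ vanishes for odd $k$, while
$B_2=-Y$ and $B_4=3Y(Y-1)$. Formula \eqref{eq:star} gives, modulo $\hbar^6$,
\begin{align*}
x\star x&=(1-6\hbar^2+100\hbar^4)\,x^2,&
x^2\star x^2&=(1-40\hbar^2+2184\hbar^4)\,x^4,\\
x\star x^2&=(1-16\hbar^2+450\hbar^4)\,x^3,&
x\star x^3&=(1-30\hbar^2+1170\hbar^4)\,x^4 .
\end{align*}
The coefficient of $\hbar^4x^4$ is thus $2524$ in $(x\star x)\star x^2$, but
$2100$ in $x\star(x\star x^2)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BTY} P.~Bieliavsky, X.~Tang and Y.~Yao, Rankin--Cohen brackets and
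formal quantization, \emph{Adv. Math.} 212 (2007), 293--314;
arXiv:math/0506506.

\bibitem{CMZ} P.~B.~Cohen, Yu.~Manin and D.~Zagier, Automorphic
pseudodifferential operators, in \emph{Algebraic Aspects of Integrable
Systems}, Birkh\"auser, Boston, 1997, 17--47.

\bibitem{CM} A.~Connes and H.~Moscovici, Rankin--Cohen brackets and the Hopf
algebra of transverse geometry, \emph{Mosc. Math. J.} 4 (2004), 111--130;
arXiv:math/0304316.

\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, Lie algebras and equations of
Korteweg--de Vries type, \emph{J. Soviet Math.} 30 (1985), 1975--2036.

\bibitem{ESW} C.~Esposito, J.~Schnitzer and S.~Waldmann, A universal
construction of universal deformation formulas, Drinfeld twists and their
positivity, \emph{Pacific J. Math.} 291 (2017), 319--358.

\bibitem{F} B.~Fedosov, A simple geometrical construction of deformation
quantization, \emph{J. Differential Geom.} 40 (1994), 213--238.

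\bibitem{G} M.~Gerstenhaber, On the deformation of rings and algebras III,
\emph{Ann. of Math.} 88 (1968), 1--34.

\bibitem{O} V.~Ovsienko, Exotic deformation quantization,
\emph{J. Differential Geom.} 45 (1997), 390--406.

\bibitem{RTY} R.~Rochberg, X.~Tang and Y.~Yao, A survey on Rankin--Cohen
deformations, arXiv:0909.4364.

\bibitem{TY} X.~Tang and Y.~Yao, A universal deformation formula for $\cH_1$
without projectivity assumption, \emph{J. Noncommut. Geom.} 3 (2009),
151--179.

\bibitem{Z} D.~Zagier, Modular forms and differential operators,
\emph{Proc. Indian Acad. Sci. Math. Sci.} 104 (1994), 57--75.

\end{thebibliography}
\end{document}
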